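\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\newcommand{\met}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The Second-Order Term of the Average Stack-Sorting Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
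Let $\D_n$ be the expected number of applications of West's stack-sorting map that sort a uniformly random permutation of length $n$. Zhang recently proved that $\D_n/n$ tends to a limit $L^*$ and asked for sharper asymptotics. We prove that $\D_n=L^*n-cn^{\kappa}+O(n^{\kappa-\delta})$ for positive constants $c$, $\kappa$, and $\delta$. The exponent $\kappa$ is characterized by the spectral radius of an explicit transfer operator, and it satisfies $1/10<\kappa<1/2$. As a consequence, we also obtain the exact rate at which Zhang's sequence of lower bounds converges to $L^*$.
\end{abstract}

\maketitle

\section{Introduction}
The stack-sorting map $s$ of West \cite{west} sends a permutation through a stack whose contents must increase from top to bottom, popping only when it has to. Equivalently, $s$ fixes the empty permutation, and $s(LmR)=s(L)s(R)m$ when $m$ is the largest entry. Every permutation $\pi\in S_n$ becomes increasing after at most $n-1$ passes. The number of passes actually needed is its \emph{stack-sorting depth} $\met{\pi}$.

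We study the average
\[\D_n:=\frac1{n!}\sum_{\pi\in S_n}\met{\pi}.\]
West \cite{west} showed that $\liminf \D_n/n\ge0.23$ and conjectured that $\D_n/n$ converges. Defant \cite{defant} narrowed the range of possible limits.

\begin{theorem}[Defant]
With $\lambda\approx0.62433$ denoting the Golomb--Dickman constant,
\[\lambda\le\liminf_{n\to\infty}\frac{\D_n}{n}\le\limsup_{n\to\infty}\frac{\D_n}{n}\le\frac35(7-8\ln2).\]
\end{theorem}

In 2026, Zhang \cite{zhang} settled West's conjecture using the stack-sorting tableaux of \cite{zhangtab}.

\begin{theorem}[Zhang]
The limit $L^*:=\lim_{n\to\infty}\D_n/n$ exists, and $L^*\ge0.724182$.
\end{theorem}

Thus $\D_n=L^*n+o(n)$. Our main result is an asymptotic formula for the error in this estimate.

\begin{theorem}\label{thm:main}
There are constants $c>0$, $\delta>0$, and $\kappa\in(1/10,1/2)$ such that
\[\D_n=L^*n-cn^{\kappa}+O(n^{\kappa-\delta}).\]
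The exponent $\kappa$ is the unique solution in $(0,1)$ of $\Lambda(1-\kappa)=1$, where $\Lambda$ is given in Definition~\ref{def:operator}.
\end{theorem}

As in \cite{defant,zhang}, we work mostly with
\[\D_n':=\frac1{n!}\sum_{\pi\in S_n}\met{\pi0},\]
where $\pi0$ is $\pi$ followed by a new least entry. Defant \cite[Proposition~2.9]{defant} proved that $\D_n'-\D_n=o(n)$. We need the following stronger estimate.

\begin{proposition}\label{prop:compare}
For every $\eps>0$, we have $0\le\D_n'-\D_n=O(n^{\eps})$.
\end{proposition}

Zhang showed that $\D'_{n-1}/n$ increases to $L^*$ and asked how quickly \cite[Section~4]{zhang}. The proof of Theorem~\ref{thm:main} answers this question.

\begin{corollary}\label{cor:rate}
With the constants of Theorem~\ref{thm:main},
\[L^*-\frac{\D'_{n-1}}{n}=cn^{\kappa-1}+O(n^{\kappa-1-\delta}).\]
\end{corollary}

In the proof, $\met{\pi0}$ is the position of the leader in a system of particles that merge, and add their speeds, when one overtakes another. The term $n^\kappa$ comes from rare cascades in which a slow particle absorbs one neighbor after another and reaches the leader very late. Each absorption multiplies the lag of that particle by a random factor, up to a small error.

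The particle system is a pathwise form of Defant's ordered set partitions \cite{defant} and of Zhang's recursion on the corners of a diagram \cite{zhang}. Power tails produced by random multipliers go back to Kesten \cite{kesten}; see \cite{roitershtein} for Markov-dependent multipliers. We follow Goldie \cite{goldie} in comparing a recursion with its linearization, and the use of Landau's theorem to obtain a nonzero constant is borrowed from \cite{bdghu}. We use the ideas of these four papers but none of their theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, null sets are ignored, and $\ln$ denotes the natural logarithm.

\subsection*{Rows and words}
A \emph{row} consists of a \emph{parameter} $\xi\in(0,1)$ and an infinite sequence of instructions \emph{keep} or \emph{pass}, the first of which is \emph{keep}. In a \emph{random row}, $\xi$ is uniform, and given $\xi$, each later instruction is independently \emph{pass} with probability $\xi$. A \emph{word} is a nonempty finite or infinite sequence of rows, and a \emph{random word} has independent random rows.

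At time $n=1,2,\dots$, the \emph{label} $n$ is offered to the first row of a word. Each row treats the $i$th label offered to it according to its $i$th instruction, and a passed label is immediately offered to the next row. A label passed by the last row of a finite word \emph{exits}. For a word $B$ with $|B|=j$ rows and parameters $\xi_1,\dots,\xi_j$, put
\[\xi_B:=\xi_1\cdots\xi_j,\qquad p_B:=1-\xi_B,\qquad r_B:=p_B/\xi_B.\]
Let $x_B(n)$ be the number of labels in $[n]$ that exit $B$, and let $e_B(t)$ be the $t$th label to exit. We set $e_B(\infty):=\infty$.

An infinite random word can be built from independent uniform variables $U_1,U_2,\dots$ in $(0,1)$. Let $R_1<R_2<\cdots$ be their successive record values, and let $R_0:=0$. Row $j$ has parameter $(1-R_j)/(1-R_{j-1})$ and keeps the labels $i$ with $R_{j-1}<U_i\le R_j$. These are independent random rows, because the $U_i$ exceeding $R_1$ form, after rescaling, a uniform sequence independent of the first row.

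\subsection*{Particles}
Every word drives a system of particles on the positive integers. When a row keeps its first label, a particle \emph{carrying} that row is created at site $1$. When a row keeps any later label, the particle carrying it jumps from its site $i$ to $i+1$. In doing so, it \emph{absorbs} all particles at site $i$ that carry earlier rows, and it carries their rows from then on.

The particles therefore carry intervals of rows, and their positions weakly decrease along the word. By induction on time, we have the following.
\begin{itemize}
\item[(P)] The position of a particle is at least the number of labels kept by any one of its rows, and at most the number kept by all of its rows together.
\end{itemize}
The \emph{leader} of a word $A$ is the particle carrying the first row. Its position at time $n$ is denoted by $w_A(n)$.

Given $\pi\in S_n$, assign the label $i$ to its $i$th largest entry, and cut $\pi$ after each right-to-left maximum. Letting row $j$ keep the labels in the $j$th segment defines a particle system up to time $n$.

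\begin{lemma}\label{lem:coupling}
In this system, the position of the leader at time $n$ is $\met{\pi0}$.
\end{lemma}

\begin{proof}
We use the following description from \cite[Section~2.1]{defant}. Let $\mathcal B_1$ be the list of segments, viewed as sets of labels. To form $\mathcal B_{i+1}$ from $\mathcal B_i$, first delete the least label of each set. Then mark each nonempty set whose least label is smaller than all labels in later sets. Finally, merge each marked set with the run of unmarked sets preceding it, and discard the empty sets left at the end. The number of nonempty lists $\mathcal B_i$ is $\met{\pi0}$.

We claim that the sets in $\mathcal B_i$ correspond, in order, to the particles that arrive at site $i$, and that the set of a particle arriving at time $t$ consists of the labels in $[t,n]$ kept by the rows it then carries. This is clear for $i=1$. Assume it for $i$. The minima of the sets increase along $\mathcal B_i$, so the particles arrive in order. Each is due to jump at the second smallest label of its set, and it does so unless a later particle jumps first. Hence the particles that jump are those with marked sets, and each absorbs the unmarked run preceding it. The merged set consists of the labels in the rows involved from the time of the jump onward. This proves the claim for $i+1$, and the lemma follows.
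\end{proof}

\begin{example}
The permutation $\pi=561423$ has labels $2\,1\mid6\,3\mid5\,4$. At time $4$, the three particles are at sites $2,1,1$. At time $5$, the third jumps to site $2$ and absorbs the second. At time $6$, it jumps to site $3$ and absorbs the first. Accordingly, $\met{\pi0}=3$:
\[5614230\longmapsto5120346\longmapsto1023456\longmapsto0123456.\]
\end{example}

Listing the labels $1,\dots,n$ in increasing order of $U_i$ gives a uniform permutation $\pi_n\in S_n$ whose segments are cut out by the records $R_j$. Thus $\D_n'=\E\,w_\omega(n)$ for an infinite random word $\omega$.

\subsection*{Safe rows}
A row is \emph{safe} if, for every $i$, it keeps at least half of the first $i$ labels offered to it. This is Defant's quarantine condition \cite{defant}. By (P), a particle carrying a safe row is never absorbed by a particle that carries only later rows. By the gambler's ruin formula, a random row with parameter $\xi$ is unsafe with probability
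\[\phi(\xi):=\min\bigl(1,\xi^2/(1-\xi)^2\bigr).\]
Put $\theta:=\int_0^1\phi(\xi)\,d\xi<1$. A direct calculation gives $\int_0^1\phi(\xi)\xi^{-1}d\xi=(1-\ln2)+\ln2=1$. Hence $\int_0^1\phi(\xi)\xi^{-\beta}d\xi<1$ for $\beta<1$, and so
\begin{equation}\label{eq:safe}
\sum_{j\ge1}\E\bigl[(\xi_1\cdots\xi_j)^{-\beta};\ \text{rows $1,\dots,j-1$ are unsafe}\bigr]<\infty\qquad(\beta<1).
\end{equation}

\subsection*{Clusters}
A finite word $B$ is a \emph{cluster} if its leader eventually carries all of its rows. Let $\tau_B$ be the first time at which this happens. A single row is a cluster with $\tau_B=1$.

For a finite word $B$, let $\ell_B(t)$ be the position at time $e_B(t)$ of the particle carrying the last row. For another word $A$, put
\[\sigma(B,A):=\min\{t\ge1:w_A(t)>\ell_B(t)\}\in\mathbb N\cup\{\infty\}.\]
In the concatenation $BA$, the word $A$ receives the labels that exit $B$. The two particle systems evolve separately until time $e_B(\sigma(B,A))$, when the leader of $A$ absorbs the last particle of $B$.

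Call a pair of clusters $(B,C)$ \emph{admissible} if
\[\tau_C\le\sigma(B,C)<\infty\qquad\text{and}\qquad\tau_B<e_B(\sigma(B,C)),\]
and let $\Adm$ be the set of admissible pairs. For such a pair, $BC$ is a cluster with $\tau_{BC}=e_B(\sigma(B,C))$. Conversely, every cluster $E$ with $|E|\ge2$ equals $BC$ for exactly one admissible pair: $B$ consists of the rows carried by the leader at time $\tau_E-1$. We call $\widehat E:=B$ the \emph{head} of $E$.

Let $\nu$ be the sum over $j\ge1$ of the law of a random word of length $j$, restricted to clusters. Concatenation carries the restriction of $\nu\otimes\nu$ to $\Adm$ onto the restriction of $\nu$ to $\{|E|\ge2\}$. By the law of large numbers, $\nu$-almost every $B$ satisfies
\begin{equation}\label{eq:lln}
w_B(t)/t\to p_B\qquad\text{and}\qquad\ell_B(t)/t\to r_B.
\end{equation}
Say that $B$ is \emph{$y$-steady} if $|x_B(n)-\xi_Bn|\le n^{2/3}$ for all $n\ge y/2$.

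\begin{lemma}\label{lem:nu}
The measure $\nu$ has the following properties.
\begin{itemize}
\item[(a)] $\nu(|B|=j)\le\theta^{j-1}$, and $\int\xi_B^{-\beta}\,d\nu<\infty$ for all $\beta<1$.
\item[(b)] Under $\nu$, the variable $r_B$ has a density bounded by $1/(1+r)$. The same holds for a random word of any fixed length.
\item[(c)] $\nu(B\text{ is not $y$-steady})=O(y^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
All rows of a cluster except possibly the last are unsafe, so (a) follows from \eqref{eq:safe}. The densities $(-\ln\xi)^{j-1}/(j-1)!$ of $\xi_1\cdots\xi_j$ sum to $1/\xi$, and the substitution $\xi=1/(1+r)$ gives (b).

For a random word of length $j$, we have $x_B(n)=|\{i\le n:U_i>R_j\}|$ and $\xi_B=1-R_j$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{massart} says that the empirical distribution function of $U_1,\dots,U_n$ is uniformly within $\eps$ of the identity except with probability $2e^{-2n\eps^2}$. So the word fails to be $y$-steady with probability at most $\sum_{n\ge y/2}2\exp(-2n^{1/3})$. Taking the geometric mean of this bound and $\theta^{j-1}$, and summing over $j$, gives (c).
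\end{proof}

\subsection*{Rows of a given type}
Let $0<u<v<1$. A row $B$ has \emph{type $[u,v]$} if $un\le w_B(n)\le\lceil vn\rceil$ for all $n\ge1$. Taking $n=e_B(t)$ shows that such a row satisfies
\begin{equation}\label{eq:type}
\ell_B(t)\ge\lceil ut/(1-u)\rceil.
\end{equation}
Suppose that a random row has obeyed the defining inequalities up to a given time. Its conditional probability of obeying them forever is then bounded below, uniformly for $p_B$ in a compact subset of $(u,v)$. Indeed, finitely many prescribed instructions bring $w_B$ as far from both bounds as we like, and afterward it drifts away from both.

A row of type $[2/5,2/3]$ is called \emph{balanced}. It satisfies $w_B(t)\le\lceil2t/3\rceil\le\ell_B(t)$ for all $t$.

\subsection*{The transfer operator}

\begin{definition}\label{def:operator}
Let $\Omega$ be the set of clusters $B$ with $r_B<1$, and put $m_B:=1/(1-r_B)$ for $B\in\Omega$. For clusters $B$ and $A$, let $K(B,A):=1$ if $\sigma(B,A)=\infty$ and $K(B,A):=0$ otherwise. For $\re z<1$, define
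\[(T_zg)(B):=\int_\Omega K(B,A)\,m_A^z\,g(A)\,d\nu(A).\]
For $0<\alpha<1$, define $\Lambda(\alpha):=\lim_{k\to\infty}I_k(\alpha)^{1/k}$, where
\[I_k(\alpha):=\int_\Omega m^\alpha\,T_\alpha^{k-1}1\,d\nu=\int_{\Omega^k}\prod_{i=1}^km_{B_i}^\alpha\prod_{i=1}^{k-1}K(B_i,B_{i+1})\,d\nu^{\otimes k}.\]
\end{definition}

The integrals are finite by Lemma~\ref{lem:nu}(b), and the limit exists because $I_{k+l}\le I_kI_l$. The function $\Lambda$ is nondecreasing since $m>1$, and it is log-convex by H\"older's inequality.

We will use three classical theorems.
\begin{itemize}
\item \emph{Landau's theorem} \cite[Theorem~1.7]{mv}. A Dirichlet series with nonnegative coefficients and a finite abscissa of convergence has a singularity at that abscissa.
\item \emph{The analytic Fredholm theorem} \cite[Theorem~VI.14]{rs}. Let $T_z$ be a holomorphic family of compact operators on a Hilbert space, indexed by a connected open set. If $I-T_z$ is invertible for some $z$, then $(I-T_z)^{-1}$ is meromorphic, and $1$ is an eigenvalue of $T_z$ at each pole.
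\item \emph{Jentzsch's theorem} \cite[Theorem~V.6.6]{schaefer}. Let $T$ be a compact operator on $L^2$ of a finite measure, given by a nonnegative kernel. Suppose that the kernel is \emph{irreducible}: it does not vanish almost everywhere on $Z\times Z^c$ unless $Z$ or $Z^c$ is null. Then the spectral radius of $T$ is an eigenvalue with an almost everywhere positive eigenfunction.
\end{itemize}

\section{Proof of the Main Result}\label{sec:main}

We first express $L^*n-\D_n$ through the times at which the leader is absorbed. We then show that the Mellin transform of these times satisfies a linear equation involving $T_z$, up to an error that is holomorphic in a larger strip. Theorem~\ref{thm:main} is read off from the first pole.

\subsection*{Reduction to absorption times}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $\rho$ consist of the entries of a permutation $\pi$ that are greater than and to the left of some fixed entry. As in the proof of \cite[Proposition~2.9]{defant}, we have
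\[\met{\rho0}\le\met{\pi}\le\met{\pi0}.\]
This is because $s$ commutes with deleting the least entry, and the part to the left of the least entry after a pass depends only on the part to its left before the pass.

Take $\pi=\pi_n$, and let $q$ be the first safe row of the associated infinite word $\omega$. Let $b$ be the last label in $[n]$ with $U_b>R_q$, or $0$ if there is none. If $b>0$, form $\rho$ from the entry labeled $b$. The first $q$ segments of $\rho$ contain the same labels as those of $\pi_b$, and the later segments contain only some of the remaining labels. So in the particle system of $\rho$, as in that of $\pi_b$, the later rows never affect the first $q$. Hence $\met{\rho0}=w_\omega(b)\ge w_\omega(n)-(n-b)$. We conclude that
\[0\le\met{\pi_n0}-\met{\pi_n}\le n-b,\]
which also holds when $b=0$.

Fix $\beta\in(0,1)$. By \eqref{eq:safe}, $\E(1-R_q)^{-\beta}<\infty$. For $1\le k\le n$, it follows that
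\[\PP(n-b\ge k)\le\PP(1-R_q<k^{-\beta})+(1-k^{-\beta})^k=O(k^{-\beta^2}).\]
Summing over $k$ gives $\D_n'-\D_n=O(n^{1-\beta^2})$.
\end{proof}

At time $n$, the rows carried by the leader of an infinite random word $\omega$ form a cluster $C_n$. Let $\mu(\mathcal F)$ be the expected number of distinct clusters among $C_1,C_2,\dots$ that lie in $\mathcal F$. Then $d\mu=h\,d\nu$, where
\[h(C):=\PP\bigl(e_C(\sigma(C,\omega))>\tau_C\bigr).\]
In particular, $\mu\le\nu$ is finite. Note that $h(C)$ depends only on $|C|$, on $\tau_C$, and on which rows keep the labels $1,\dots,\tau_C$. We call these data the \emph{history} of $C$.

Put $h_\infty(C):=\PP(\sigma(C,\omega)=\infty)$. For $(B,C)\in\Adm$, the leader of $BC\omega$ carries exactly $BC$ at some time if and only if $e_C(\sigma(C,\omega))>\sigma(B,C)$. Therefore
\begin{equation}\label{eq:h}
h_\infty(C)\le h(BC)\le h(C)\qquad\text{for }(B,C)\in\Adm.
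\end{equation}
From now on, any integral involving $\widehat E$ is taken over $\{|E|\ge2\}$.

\begin{lemma}\label{lem:mean}
We have
\[\D_n'=L^*n-\int(\xi_{\widehat E}-\xi_E)\min(\tau_E,n)\,d\mu(E)+O(1).\]
\end{lemma}

\begin{proof}
Put $W_n:=p_{C_n}$, which is determined by $U_1,\dots,U_n$, and let $W:=\lim W_n$. The position of the leader increases at time $i+1$ exactly when $U_{i+1}\le W_i$ or $C_{i+1}\ne C_i$, and these events are disjoint. Since $\mu$ is finite,
\[\D_n'=\sum_{i=1}^{n-1}\E W_i+O(1).\]
The sequence $(W_i)$ jumps by $\xi_{\widehat E}-\xi_E$ at the time $\tau_E$ when a new cluster $E$ appears. So $\E(W-W_i)=\int_{\tau_E>i}(\xi_{\widehat E}-\xi_E)\,d\mu$. Summing over $i$ gives the formula with $\E W$ in place of $L^*$. The integral is $o(n)$ by dominated convergence, so $\E W=L^*$ by Proposition~\ref{prop:compare}.
\end{proof}

\subsection*{Moments of absorption times}
The next lemma says that one more absorption multiplies a moment of order less than $1$ by at most a constant.

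\begin{lemma}\label{lem:step}
For each $\beta\in(0,1)$, there is a constant $c_\beta$ such that
\[\iint_{\Adm}\tau_{BC}^\beta\,f(C)\,d\nu(B)\,d\nu(C)\le c_\beta\int\tau_C^\beta\,f(C)\,d\nu(C)\]
for every nonnegative function $f$ of the history of $C$.
\end{lemma}

\begin{proof}
Condition on the history and the parameters of $C$, and write $t:=\tau_C$ and $p:=p_C$. Let $B$ be an independent random word of length $j$ with parameters $\xi_1,\dots,\xi_j$, and write $\sigma:=\sigma(B,C)$. Put
\[r_i:=\frac1{\xi_i\cdots\xi_j}-1,\qquad Y:=1+\sum_{i=1}^j\frac1{|r_i-p|}.\]
We first show that
\begin{equation}\label{eq:first}
\E[\sigma\one_\Adm\mid\xi_1,\dots,\xi_j]\le8jtY.
\end{equation}

Run the systems of $B$ and $C$ without interaction, with $C$ receiving the labels that exit $B$. For $n\ge n_0:=e_B(t)$, put $o_n:=x_B(n)-t$. Let $G_n$ be the position of the last particle of $B$ at time $n$, plus $1$, minus $w_C(t+o_n)$. Let $i_n$ be the first row carried by that particle, and put $\lambda_n:=\min(1,p/r_{i_n})$. The sequence $(\lambda_n)$ is nonincreasing. On $\Adm$, we have $G_{n_0}\ge0$, and $G_n$ first vanishes at $n=e_B(\sigma)$.

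By time $n_0$, every row has kept its first label. Writing $r:=r_{i_n}$, the pair $(G_n,o_n)$ therefore changes by $(1,0)$, $(-1,1)$, or $(0,1)$ with probabilities $\xi_Br$, $\xi_Bp$, and $\xi_B(1-p)$, respectively. Otherwise it is unchanged. Consider
\[\Psi_n:=(o_n+YG_n)\lambda_n^{G_n}\]
while $G_n\ge1$. If $\lambda_n$ is held fixed during a step, the expected change of $\Psi_n$ is $\xi_B\lambda_n^{G_n}$ times
\[1-Y(p-r)\quad\text{if }r<p,\qquad\qquad1+(r-p)-Y(r-p)\quad\text{if }r>p.\]
Both quantities are nonpositive, and decreasing $\lambda_n$ cannot increase $\Psi_n$. So on $\{G_{n_0}\ge0\}$, the process $\Psi_n$, stopped when $G_n=0$, is a nonnegative supermartingale. On $\Adm$, its final value is $\sigma-t$. Given the past at time $n_0$, the expectation of $(\sigma-t)\one_\Adm$ is thus at most $YG\lambda_{n_0}^G$, where $G:=\max(G_{n_0},0)$.

If $r_{i_{n_0}}\ge2$, then $\lambda_{n_0}\le1/2$ and $G\lambda_{n_0}^G\le1$. Otherwise, let $i$ be the least index with $r_i<2$. By (P), $G$ is at most the number of labels offered to row $i$ by time $n_0$. A row with parameter $\xi$ needs on average $1+k/\xi$ labels in order to pass $k$ of them. So this number has mean at most $(t+j)/(\xi_i\cdots\xi_j)\le3(t+j)$. The left side of \eqref{eq:first} is therefore at most $t+Y(1+3t+3j)\le8jtY$, as claimed.

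Now fix $\beta'\in(\beta,1)$. Each $r_i$ has density at most $1$ by Lemma~\ref{lem:nu}(b), so $\E Y^{\beta'}=O(j)$ uniformly in $p$. By \eqref{eq:first} and Jensen's inequality, $\E[\sigma^{\beta'}\one_\Adm]=O(j^2t^{\beta'})$.

On $\Adm$, a single particle carries all of $B$ just before time $\tau_{BC}$, and its position is $\ell_B(\sigma)<\sigma$. By (P), each row of $B$ has then kept fewer than $\sigma$ labels, so $\tau_{BC}\le(j+1)\sigma$. Also, $\PP(\Adm)\le\theta^{j-1}$. H\"older's inequality gives
\[\E[\tau_{BC}^\beta\one_\Adm]=O\bigl(j^3\theta^{(j-1)(1-\beta/\beta')}t^\beta\bigr).\]
Sum over $j$, multiply by $f(C)$, and integrate.
\end{proof}

Applying Lemma~\ref{lem:step} with $f=\one_{|C|\le k-1}$ and inducting on $k$, we obtain
\begin{equation}\label{eq:short}
\int_{|C|\le k}\tau_C^\beta\,d\nu\le(1+c_\beta)^k.
\end{equation}
Hence $\nu(\tau\ge y)\le(1+c_\beta)^ky^{-\beta}+\theta^k/(1-\theta)$. Taking $k$ to be a small multiple of $\ln y$ gives
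\begin{equation}\label{eq:tail}
\nu(\tau\ge y)=O(y^{-\eta})\qquad\text{for some }\eta>0.
\end{equation}
Define the critical exponent
\[\gamma:=\sup\Bigl\{\alpha\ge0:\int\tau_C^\alpha\,d\mu(C)<\infty\Bigr\}.\]

\begin{lemma}\label{lem:gamma}
We have $0<\gamma<1$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:tail}. For the upper bound, choose $c_0>0$ such that a random row $B$ is balanced with conditional probability at least $2c_0$ given any $r_B\in[9/10,1]$. Next choose $\eps>0$, and then $\alpha<1$, such that
\begin{equation}\label{eq:gain}
\frac{c_0}4\int_{9/10}^{1-2\eps}\bigl(6(1-r)\bigr)^{-\alpha}dr>1.
\end{equation}
Let $\mathcal H$ be the set of balanced rows $B$ such that $r_B\in[9/10,1-2\eps]$ and $\ell_B(t)\ge(r_B-\eps)t$ for all $t\ge N$. We take $N\ge12$ so large that $\mathcal H$ has conditional probability at least $c_0$ given any such $r_B$.

Let $\mathcal G$ be the set of infinite words $\omega$ with the following properties: the first row is balanced, the leader is first absorbed at a finite time $V=V(\omega)\ge N$, and $p_{C_V}\ge1-\eps$. This set has positive probability. For example, the first two rows may keep the labels $1,\dots,2N$ alternately, after which the second keeps $2N+1$, with the first row remaining balanced and $\xi_2<\eps$.

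Let $B\in\mathcal H$ and $\omega\in\mathcal G$, and put $\sigma:=\sigma(B,\omega)$. For $t<V$, we have $w_\omega(t)\le\lceil2t/3\rceil\le\ell_B(t)$, so $\sigma\ge V$. Since $\liminf w_\omega(t)/t\ge1-\eps>r_B$, we also have $\sigma<\infty$. It follows that $B\omega\in\mathcal G$ and $V(B\omega)=e_B(\sigma)\ge\sigma$. Moreover,
\[(r_B-\eps)\sigma\le\ell_B(\sigma)<w_\omega(\sigma)\le\lceil2(V-1)/3\rceil+\sigma-V+1\le\sigma-V/4.\]
As $\eps\le(1-r_B)/2$, this gives $V(B\omega)\ge V(\omega)/(6(1-r_B))$.

For a random row, $r_B$ has density $(1+r)^{-2}\ge1/4$ on $(0,1)$. So $J:=\E[V^\alpha;\mathcal G]$ is at least $J$ times the left side of \eqref{eq:gain}. Since $J>0$, we must have $J=\infty$. But $J\le\int\tau^\alpha\,d\mu$, so $\gamma\le\alpha<1$.
\end{proof}

\subsection*{Linearization}
Fix $\beta\in(\gamma,1)$ for the rest of the section. By Markov's inequality, $\mu(\tau\ge y)=O(y^{-\gamma+\eps})$ for every $\eps>0$. We call a function of $y$ \emph{negligible} if it is $O(y^{-\gamma-\eta})$ for some $\eta>0$. By the definition of $\gamma$, the function $\mu(\tau\ge y)$ is not negligible.

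\begin{lemma}\label{lem:negligible}
The following functions of $y$ are negligible.
\begin{itemize}
\item[(a)] $\mu(\tau_E\ge y,\ \widehat E\in\mathcal F_y)$, for any sets $\mathcal F_y$ with $\nu(\mathcal F_y)=O(y^{-\eta})$ for some $\eta>0$.
\item[(b)] $\int_{\tau_C\ge y}(h(C)-h_\infty(C))\,d\nu(C)$.
\item[(c)] $\mu(\tau_C\ge y,\ \xi_C>y^{-3a})$, for some constant $a\in(0,1/15]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $\eta<1$. Write $E=BC$ with $(B,C)\in\Adm$, and use $h(BC)\le h(C)$. Put $y_1:=y^{1-\eta/2}$. The pairs with $\tau_C>y_1$ contribute at most
\[\nu(\mathcal F_y)\,\mu(\tau>y_1)=O(y^{-\gamma-\eta/2+\eps}).\]
By Markov's inequality and Lemma~\ref{lem:step}, the other pairs contribute at most
\[c_\beta y^{-\beta}\int_{\tau\le y_1}\tau^\beta\,d\mu=O\bigl(y^{-\beta}y_1^{\beta-\gamma+\eps}\bigr)=O\bigl(y^{-\gamma-\eta(\beta-\gamma)/2+\eps}\bigr).\]

(b) The integral is the expected number of clusters $C$ with $\tau_C\ge y$ that the leader carries and that are later replaced. Each is the head of its successor. So the integral equals $\mu(\tau_E\ge y,\ \tau_{\widehat E}\ge y)$, and (a) applies by \eqref{eq:tail}.

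(c) By \eqref{eq:short}, $\nu(\tau_C\ge y,\ |C|\le\eta\ln y)$ is negligible for a sufficiently small $\eta>0$. Choose $q$ with $\eta\ln(1+q)\ge3$, and then $a\le1/15$ with $0<3aq\le1$. Since $\E(\xi_1\cdots\xi_k)^q=(1+q)^{-k}$,
\[\nu(|C|>\eta\ln y,\ \xi_C>y^{-3a})\le\sum_{k>\eta\ln y}y^{3aq}(1+q)^{-k}=O(y^{-2}).\qedhere\]
\end{proof}

For a cluster $E$ with $|E|\ge2$, define its \emph{lag} to be $X(E):=\xi_{\widehat E}\,\tau_E$. Fix $a$ as in Lemma~\ref{lem:negligible}(c). For $y\ge2$, call a pair of clusters $(B,C)$ with $y\le\tau_C<2y$ \emph{good} if
\begin{itemize}
\item[(i)] $B$, $C$, and $\widehat C$ are $y$-steady, and $\tau_B,\tau_{\widehat C}\le y^{1/2}$;
\item[(ii)] $\xi_B\ge y^{-a}$ and $\xi_C\le y^{-3a}$;
\item[(iii)] $|r_B-1|\ge y^{-a}$ and $|r_B-p_{\widehat C}|\ge y^{-a}$.
\end{itemize}

\begin{lemma}\label{lem:linear}
The $\nu\otimes\mu$ measure of the pairs with $y\le\tau_C<2y$ that are not good is negligible. For large $y$, a good pair is admissible if and only if $B\in\Omega$ and $K(B,\widehat C)=1$. In that case,
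\[X(BC)=m_BX(C)\bigl(1+O(y^{-a})\bigr),\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nu} and \eqref{eq:tail}, the conditions involving $B$ fail on a set of $\nu$-measure $O(y^{-\eta})$ for some $\eta>0$, uniformly in $C$. Its product with $\mu(\tau\ge y)$ is negligible. The conditions on $\widehat C$ in (i) are handled by Lemma~\ref{lem:negligible}(a), and those on $C$ by Lemmas~\ref{lem:nu}(c) and~\ref{lem:negligible}(c).

Now let $(B,C)$ be good, and put $A:=\widehat C$. For $t\ge y/2$, steadiness of $B$ at time $e_B(t)\ge t$ gives
\begin{equation}\label{eq:exit}
\xi_Be_B(t)=t\bigl(1+O(y^{a-1/3})\bigr).
\end{equation}
After time $\tau_B$, every label kept by $B$ moves its only particle. Since $5a\le1/3$, it follows that
\[\ell_B(t)=e_B(t)-t+O(y^{1/2})=r_Bt+O(ty^{-3a})\qquad(t\ge y/2).\]
Likewise, $w_A(t)=t-x_A(t)+O(y^{1/2})=p_At+O(ty^{-3a})$ for $t\ge y/2$. We have $w_C(t)=w_A(t)$ for $t<\tau_C$, while for $t\ge\tau_C$,
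\[w_C(t)=w_A(\tau_C-1)+1+(t-\tau_C)-\bigl(x_C(t)-x_C(\tau_C)\bigr)=t-X(C)+O(ty^{-3a}).\]
Consequently,
\begin{align}
\ell_B(t)-w_A(t)&=(r_B-p_A)t+O(ty^{-3a})&&(t\ge y/2),\label{eq:before}\\
\ell_B(t)-w_C(t)&=X(C)-(1-r_B)t+O(ty^{-3a})&&(t\ge\tau_C).\label{eq:after}
\end{align}

By (iii), the sign of \eqref{eq:before} is constant when $y$ is large. Hence $\sigma:=\sigma(B,C)$ is at least $\tau_C$ if and only if $K(B,A)=1$. Assume that this holds. If $r_B>1$, then \eqref{eq:after} is always positive, so $\sigma=\infty$ and the pair is not admissible. If $r_B<1$, then \eqref{eq:after} is eventually negative. So $\sigma<\infty$ and $e_B(\sigma)\ge y>\tau_B$, and the pair is admissible.

In the latter case, the left side of \eqref{eq:after} equals $-1$ at $t=\sigma$. By (iii), this gives $X(C)=(1-r_B)\sigma(1+O(y^{-2a}))$. Since $X(BC)=\xi_Be_B(\sigma)$, the result follows from \eqref{eq:exit}.
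\end{proof}

For a pair of clusters $(B,C)$, let $Z_1:=X(BC)$ if the pair is admissible, and $Z_1:=0$ otherwise. Let $Z_2:=m_BX(C)$ if $B\in\Omega$, $|C|\ge2$, and $K(B,\widehat C)=1$, and $Z_2:=0$ otherwise. For $\re z>0$, define
\[\Delta_z(B,C):=\frac{h(BC)}{h(C)}Z_1^z-Z_2^z,\]
where the first term is read as $0$ outside $\Adm$.

\begin{lemma}\label{lem:error}
There is $\gamma_1\in(\gamma,\beta)$ such that $z\mapsto\Delta_z$ is a holomorphic map from the strip $0<\re z<\gamma_1$ to $L^1(\nu\otimes\mu)$. Its norm there is $O((1+|z|)^{1/2})$.
\end{lemma}

\begin{proof}
Put $\alpha:=\re z<\beta$. For $y=1,2,4,\dots$, let $\int_y$ denote integration against $\nu\otimes\mu$ over the pairs with $y\le\tau_C<2y$. We have
\[\int_y(Z_1^\beta+Z_2^\beta)=O(y^{\beta-\gamma+\eps}).\]
Indeed, $X\le\tau$, so this follows from Lemma~\ref{lem:step} for $Z_1$ and from $\int_\Omega m^\beta d\nu<\infty$ for $Z_2$. In particular, any bounded range of $y$ contributes $O(1)$ to the norm.

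For large $y$, define a weight $v\le2$ by $v:=1-h_\infty(C)/h(C)+y^{-a/2}$ on good pairs and $v:=1$ on the others. By Lemmas~\ref{lem:negligible}(b) and~\ref{lem:linear}, $\int_yv=O(y^{-\gamma-\eta})$ for some $\eta>0$. On good pairs, Lemma~\ref{lem:linear} gives
\[|Z_1^z-Z_2^z|=O\bigl(Z_2^\alpha\min(1,|z|y^{-a})\bigr)=O\bigl(Z_2^\alpha|z|^{1/2}y^{-a/2}\bigr).\]
Together with \eqref{eq:h}, this shows that $|\Delta_z|=O\bigl((1+|z|)^{1/2}\,v\,(Z_1^\alpha+Z_2^\alpha)\bigr)$ on all pairs. By H\"older's inequality,
\[\int_yv\,(Z_1^\alpha+Z_2^\alpha)=O\bigl(y^{\alpha-\gamma+\eps-\eta(1-\alpha/\beta)}\bigr).\]
The exponent increases with $\alpha$, and for small $\eps$ it is negative at some $\alpha=\gamma_1>\gamma$. Summing over $y$ gives the bound. Finally, a pointwise holomorphic family that is locally bounded in $L^1$ is holomorphic in $L^1$, by Cauchy's formula.
\end{proof}

\subsection*{The first pole}
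We let $T_z$ act on the Hilbert space $H:=L^2(\Omega,m^\beta\nu)$, with inner product $(\cdot,\cdot)$. The measure $m^\beta\nu$ is finite, and the kernel of $T_z$ with respect to it is $K(B,A)m_A^{z-\beta}$. For $\re z<\beta$, the operators $T_z$ therefore form a bounded holomorphic family of Hilbert--Schmidt operators.

\begin{lemma}\label{lem:operator}
The kernel $K$ is irreducible on $\Omega$. Moreover, $\|T_z^2\|\to0$ as $|\im z|\to\infty$, uniformly for $0<\re z<\beta$.
\end{lemma}

\begin{proof}
Suppose that $\nu(Z)>0$ and that $K$ vanishes almost everywhere on $Z\times(\Omega\setminus Z)$. For $d\ge4$, let $\Gamma_d$ be the set of rows of type $[2/(d+1),2/d]$. It has positive measure and is contained in $\Omega$ up to a null set. By \eqref{eq:type}, $K=1$ on $\Gamma_{d+1}\times\Gamma_d$.

By \eqref{eq:lln}, almost every $B$ has $\inf_t\ell_B(t)/t>0$. So $K=1$ on $Z_0\times\Gamma_d$ for some $d$ and some $Z_0\subseteq Z$ of positive measure. Hence $Z$ contains $\Gamma_d$, and then $\Gamma_{d-1},\dots,\Gamma_4$ in turn, up to null sets.

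Almost every $A\in\Omega$ satisfies $w_A(t)\le2t/3$ for all $t$ beyond some $t_0$, because $p_A<1/2$. Then $K(B,A)=1$ for every $B\in\Gamma_4$ whose first $2t_0$ instructions alternate, and these rows have positive measure. Thus $\Omega\setminus Z$ is null.

For the second claim, the kernel of $T_z^2$ at $(B,A)$ is bounded in absolute value by
\[\Bigl|\int_\Omega K(B,C)K(C,A)\,m_C^z\,d\nu(C)\Bigr|.\]
By Lemma~\ref{lem:nu}(b), the integral has the form $\int_0^\infty e^{zu}f(u)\,du$ with $e^{\beta u}f(u)$ integrable. The functions $e^{\alpha u}f(u)$ with $0\le\alpha\le\beta$ form a compact subset of $L^1$. So the Riemann--Lebesgue lemma shows that the integral tends to $0$ uniformly in $\re z$. By dominated convergence, so does the Hilbert--Schmidt norm of $T_z^2$.
\end{proof}

In view of Lemma~\ref{lem:mean}, we define
\[F(z):=\int(\xi_{\widehat E}-\xi_E)\,\tau_E^z\,d\mu(E)\qquad(0<\re z<\gamma).\]

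\begin{theorem}\label{thm:pole}
We have $\Lambda(\gamma)=1$. For some $\delta>0$, the function $F$ extends meromorphically to a neighborhood of the strip $0<\re z\le\gamma+\delta$. Its only pole in the strip is a simple pole at $\gamma$, and $F(z)=O(|z|^{1/2})$ uniformly in the strip as $|\im z|\to\infty$.
\end{theorem}

\begin{proof}
\emph{Continuation.} For $0<\re z<\gamma$ and a bounded function $f$ on clusters, put
\[M_z(f):=\int f(\widehat E)X(E)^z\,d\mu(E),\qquad g_z(B):=M_z(K(B,\cdot)).\]
Writing $E=BC$ with $(B,C)\in\Adm$ and using the definition of $\Delta_z$, we find that
\begin{equation}\label{eq:M}
M_z(f)=\int_\Omega f\,m^zg_z\,d\nu+\iint f(B)\Delta_z(B,C)\,d\nu(B)\,d\mu(C).
\end{equation}
Taking $f=K(B_0,\cdot)$ for each $B_0\in\Omega$ gives
\begin{equation}\label{eq:renewal}
g_z=T_zg_z+b_z.
\end{equation}
By Lemma~\ref{lem:error}, $b_z\in H$ is holomorphic for $0<\re z<\gamma_1$ and has norm $O((1+|z|)^{1/2})$.

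By Lemma~\ref{lem:operator}, $(I-T_z)^{-1}=(I+T_z)(I-T_z^2)^{-1}$ exists and is uniformly bounded for large $|\im z|$. By the analytic Fredholm theorem, $g_z=(I-T_z)^{-1}b_z$ extends meromorphically to $0<\re z<\gamma_1$. Now
\[F(z)=M_z(\xi^{1-z})-\int_{|E|\ge2}\xi_E\,\tau_E^z\,d\mu(E).\]
Lemma~\ref{lem:negligible}(c) shows that $\int_{\tau_E\ge y}\xi_E\,d\mu$ is negligible. After decreasing $\gamma_1$, we may thus assume that the last integral in the display converges at $z=\gamma_1$. Since $|\xi^{1-z}|\le1$, equation \eqref{eq:M} extends $F$ meromorphically to $0<\re z<\gamma_1$, with the claimed growth. Each pole of $F$ is a pole of $g_z$ of at least the same order.

\emph{There is a pole at $\gamma$.} Suppose that the integral defining $F$ converged at some $\alpha\in(\gamma,\gamma_1)$. Then $\int\xi_{\widehat E}\tau_E^\alpha\,d\mu<\infty$. With $\eta:=(\alpha-\gamma)/2$, it would follow that $\mu(\tau_E\ge y,\ \xi_{\widehat E}\ge y^{-\eta})$ is negligible. But $\mu(\tau_E\ge y,\ \xi_{\widehat E}<y^{-\eta})$ is also negligible, by Lemmas~\ref{lem:nu}(a) and~\ref{lem:negligible}(a). This contradicts the definition of $\gamma$. Since $F$ is a Dirichlet series in $-z$ with nonnegative coefficients, Landau's theorem shows that $F$ has a pole at $\gamma$. So $g_z$ has a pole at $\gamma$, of some order $d\ge1$.

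\emph{The spectral radius.} Let $g:=\lim_{\alpha\uparrow\gamma}(\gamma-\alpha)^dg_\alpha$ in $H$. This function is nonnegative and nonzero, and $T_\gamma g=g$ by \eqref{eq:renewal}. Let $\varrho$ be the spectral radius of $T_\gamma$. Jentzsch's theorem, applied to the adjoint, gives $\psi>0$ with $T_\gamma^*\psi=\varrho\psi$. Since $(g,\psi)>0$, we get $\varrho=1$. It follows that $\Lambda(\gamma)\le1$. On the other hand, $g=T_\gamma g$ is bounded, so $T_\gamma^k1\ge g/\|g\|_\infty$ for all $k$. Hence $\Lambda(\gamma)=1$.

\emph{The pole is simple.} For real $\alpha\in(0,\gamma)$, we have $T_\alpha g_\alpha=T_\gamma(m^{\alpha-\gamma}g_\alpha)$. Pairing \eqref{eq:renewal} with $\psi$ therefore gives
\[\Bigl(\frac{1-m^{\alpha-\gamma}}{\gamma-\alpha}\,(\gamma-\alpha)^dg_\alpha,\ \psi\Bigr)=(\gamma-\alpha)^{d-1}(b_\alpha,\psi).\]
By Fatou's lemma, the lower limit of the left side as $\alpha\uparrow\gamma$ is at least $\int_\Omega g\psi\,m^\beta\ln m\,d\nu>0$. As $b_\alpha$ stays bounded, $d=1$.

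\emph{There are no other poles.} Suppose that $T_{\gamma+iu}f=f$ for a real $u$ and a nonzero $f\in H$. Then $|f|\le T_\gamma|f|$, and pairing with $\psi$ shows that equality holds. By irreducibility, $|f|>0$ almost everywhere. Equality in the triangle inequality now forces $m_A^{iu}f(A)/f(B)>0$ for almost every pair with $K(B,A)=1$.

Let $\Gamma$ be the set of balanced rows in $\Omega$. It has positive measure, and $K=1$ on $\Gamma\times\Gamma$. So $f$ has constant argument on $\Gamma$, and then $m^{iu}=1$ almost everywhere on $\Gamma$. Since $m$ has a density, $u=0$. Thus $\gamma$ is the only pole on the line $\re z=\gamma$. The poles have bounded imaginary parts and do not accumulate on this line, so a sufficiently small $\delta$ has the required property.
\end{proof}

\subsection*{Bounds on the exponent}

\begin{lemma}\label{lem:bounds}
We have $\Lambda(1/2)<1<\Lambda(9/10)$.
\end{lemma}

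\begin{proof}
For $B\in\Omega$, put $v_B:=1-r_B$. By \eqref{eq:lln}, $K(B,A)=1$ implies $r_B\ge p_A$, that is, $v_B\le1/(2-v_A)$. Divide $\Omega$ into classes $1,2,3,4$ according to whether $v$ lies in
\[(0,1/2],\qquad(1/2,2/3],\qquad(2/3,3/4],\qquad(3/4,1).\]
If $K(B,A)=1$ and $B$ has class $i$, then $A$ has class at least $i-1$.

By Lemma~\ref{lem:nu}(b), the density of $v$ under $m^{1/2}\nu$ is at most $v^{-1/2}/(2-v)$, which has antiderivative $\sqrt2\artanh\sqrt{v/2}$. So the four classes have masses at most $0.777$, $0.155$, $0.077$, and $0.239$. Let $f$ take the values $1,1,0.3,0.1$ on the four classes. Then $T_{1/2}f$ is at most $0.979$, $0.979$, $0.202$, and $0.047$ on them, respectively. Hence $T_{1/2}f\le0.98f$, and $\Lambda(1/2)\le0.98$.

For the other inequality, we use the classical ballot formula. Consider independent letters with probabilities $P_1>\dots>P_l$. The probability that letter $i$ has always occurred at least as often as letter $i+1$, for every $i<l$, is
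\begin{equation}\label{eq:ballot}
\prod_{i<j}(1-P_j/P_i).
\end{equation}
To see this, let $n_i$ be $l-i$ plus the current count of letter $i$. Then $\det(P_j^{n_i})/\prod_iP_i^{n_i}$, stopped at the first violation, is a bounded martingale. It starts at \eqref{eq:ballot}, vanishes at a violation, and tends to $1$ if there is none.

Restrict the integral $I_k(9/10)$ to single rows $B_1,\dots,B_k$ with $r_i:=r_{B_i}\in[15/16,1)$. Condition on their parameters, which satisfy $\xi_i\le16/31$ and $p_i:=1-\xi_i<1/2$. The product of the kernels equals $1$ exactly when, in the word $B_1\cdots B_k$, each row has always kept at least as many labels as the next.

Record for each label the row that keeps it, or $*$ if it exits. This record is distributed as a sequence of independent letters with probabilities $P_i:=\xi_1\cdots\xi_{i-1}p_i$ and $P_*:=\xi_1\cdots\xi_k$, conditioned on the letters first appearing in the order $1,\dots,k,*$. The conditioning event has probability $p_1\cdots p_k$.

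Split $*$ into two letters with probabilities $P_{k+1}:=0.6P_*$ and $P_{k+2}:=0.4P_*$. The ballot event for these $k+2$ letters implies both the conditioning event and the event we want. For $i<j\le k$,
\[\frac{P_j}{P_i}=\frac{\xi_{i+1}\cdots\xi_{j-1}\,p_j}{r_i}\le\frac1{2r_i}\Bigl(\frac{16}{31}\Bigr)^{j-i-1}.\]
For $i\le k<j$, we have $P_j/P_i\le0.64\,(16/31)^{k-i}$. So the factors of \eqref{eq:ballot} with $j>k$ have product at least some absolute constant $c_1>0$. The product of the kernels therefore equals $1$ with conditional probability at least
\[c_1\prod_{i=1}^k\frac{\Pi}{p_i}\Bigl(1-\frac1{2r_i}\Bigr),\qquad\text{where}\quad\Pi:=\prod_{d\ge1}\Bigl(1-\frac8{15}\Bigl(\frac{16}{31}\Bigr)^d\Bigr).\]
Keeping three factors and applying $\prod(1-x_d)\ge1-\sum x_d$ to the rest gives
\[\Pi\ge0.7247\cdot0.8579\cdot0.9266\cdot0.9217>0.53.\]
Each $r_i$ has density $(1+r)^{-2}$, and $p_i=r_i/(1+r_i)$. For $15/16\le r\le1$,
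\[\frac1{(1+r)^2}\cdot\frac{1+r}r\Bigl(1-\frac1{2r}\Bigr)=\frac14+\frac{(1-r)(r^2+2r-2)}{4r^2(1+r)}\ge\frac14.\]
Consequently,
\[\Lambda(9/10)\ge\frac{0.53}4\int_{15/16}^1(1-r)^{-9/10}\,dr=1.325\cdot2^{-2/5}>1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\kappa:=1-\gamma$. Since $\Lambda$ is nondecreasing, Theorem~\ref{thm:pole} and Lemma~\ref{lem:bounds} give $1/2<\gamma<9/10$, that is, $1/10<\kappa<1/2$. Since $\Lambda$ is also log-convex and $\Lambda(1/2)<1$, it takes the value $1$ only at $\gamma$.

For $0<\alpha<1$ and $\tau,n>0$, the residue theorem gives
\[\min(\tau,n)=\frac1{2\pi i}\int_{\re z=\alpha}\frac{\tau^zn^{1-z}}{z(1-z)}\,dz.\]
By Lemma~\ref{lem:mean} and Fubini's theorem,
\[L^*n-\D_n'=\frac1{2\pi i}\int_{\re z=\gamma/2}\frac{F(z)\,n^{1-z}}{z(1-z)}\,dz+O(1).\]
Take $\delta<\kappa$ as in Theorem~\ref{thm:pole}. There $F(z)/(z(1-z))=O(|z|^{-3/2})$ as $|\im z|\to\infty$, so we may move the contour to $\re z=\gamma+\delta$, where the integral is $O(n^{\kappa-\delta})$. The pole at $\gamma$ contributes $cn^\kappa$, where
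\[c:=\frac1{\gamma(1-\gamma)}\lim_{\alpha\uparrow\gamma}(\gamma-\alpha)F(\alpha).\]
The limit is nonzero because $\gamma$ is a simple pole, and it is positive because $F>0$ on $(0,\gamma)$. Hence
\begin{equation}\label{eq:final}
\D_n'=L^*n-cn^\kappa+O(n^{\kappa-\delta}).
\end{equation}
Proposition~\ref{prop:compare} with $\eps=\kappa-\delta$ completes the proof.
\end{proof}

Corollary~\ref{cor:rate} follows by applying \eqref{eq:final} at $n-1$ and dividing by $n$.

\section{Future directions}\label{sec:future}

We have not found closed forms for $L^*$, $c$, or $\kappa$. The two estimates in Lemma~\ref{lem:bounds} were chosen so that they can be checked by hand. One ignores all clusters with more than one row, and the other retains only the limiting speeds in the definition of $K$. A rigorous discretization of $T_\alpha$ should locate $\kappa$ much more precisely.

It would also be interesting to know how far $F$ continues to the right, since further poles would give further terms in the expansion of $\D_n'$. Finally, Zhang conjectured that the differences $\D_n'-\D_{n-1}'$ increase with $n$ \cite[Conjecture~4.1]{zhang}. The main terms in \eqref{eq:final} form a convex function of $n$, in agreement with this conjecture, but our error term is too large to decide it.

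\end{document}
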